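\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\bt{\mathbf{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Doubling integrals for symplectic coverings: a short computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaplan's computation, with unramified data, of the doubling integral for the $m$-fold covering of $\Sp_{2n}$ twisted by a covering of $\GL_k$, for all $m$, $n$ and $k$. The proof uses neither the metaplectic Casselman--Shalika formula nor Gelfand--Tsetlin patterns, and it imposes no condition on the Satake parameters. For even $m$ it corrects the normalizing factor. We also include a brief proof of the global identity.
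\end{abstract}

\maketitle

\section*{Introduction}
Shimura's lift of modular forms of half-integral weight \cite{Sh} rests on an integral representation of an $L$-function. For coverings of higher degree such integrals are scarce, because Whittaker models cease to be unique. The doubling method of Piatetski-Shapiro and Rallis \cite{PSR} asks for no model of the cusp form, and so it survives. Kaplan \cite{K}, following a sketch in \cite{CFGK1}, used a twisted version of it to represent the tensor product $L$-function for every Matsumoto covering of $\Sp_{2n}$. The hardest part of his work is the computation of the local integral with unramified data. Our purpose is to simplify it.

\subsection{The linear case}
Put $c=2n$ and $G=\Sp_c$. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK2} attach to a cuspidal representation $\tau$ of $\GL_k$ an Eisenstein series on $\Sp_{2kc}$, induced from a Speh representation. They integrate a Fourier coefficient of this series against two cusp forms of a representation $\pi$ of $G$. The integral unfolds to a matrix coefficient of $\pi$ and the so-called $(k,c)$ model of the Speh representation, and it represents $L^S(s,\pi\times\tau)$.

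\subsection{The result for coverings}
For the $m$-fold covering put $r=m$ if $m$ is odd and $r=m/2$ if $m$ is even. The series now lives on the covering of $\Sp_{2rkc}$ and the model is of type $(rk,c)$. The global integral unfolds as before (Theorem~\ref{global}), and its local factor $Z(s)$ at an unramified place is defined in \eqref{Z}.

\begin{theorem*}[Theorem~\ref{main}]
Assume $\mu_{2m}\subset F^*$ and put $s'=r(rkc+1)s$. For all genuine irreducible unramified $\pi$ and $\tau$, and for $\Real(s)\gg0$,
\begin{equation}\label{formula}
Z(s)=\frac{L(s'+1/2,\pi\times\tau)}{b(s',\tau)},
\end{equation}
where
\[
b(s,\tau)=\begin{cases}
L(s+rn+\frac12,\tau)\prod_{j=1}^{rn}L(2s+2j,\tau,\wedge^2)L(2s+2j-1,\tau,\vee^2)&m\text{ odd},\\[2pt]
\prod_{j=1}^{rn}L(2s+2j,\tau,\vee^2)L(2s+2j-1,\tau,\wedge^2)&m\text{ even}.
\end{cases}
\]
\end{theorem*}
For odd $m$ this is the formula of \cite[\S~3.2]{K}. For even $m$ the formula printed there has the exterior square $\wedge^2$ and the symmetric square $\vee^2$ interchanged; see Remark~\ref{correction}.

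\subsection{Earlier work and the present proof}
The proof in \cite{K} has four parts. A Whittaker function is evaluated at the identity using Gelfand--Tsetlin patterns. It is then evaluated on $\diag(a,I)$ using the metaplectic Casselman--Shalika formula, a recursion of Suzuki \cite{Su} and a theorem of Cai \cite{C1}. The integral is reduced from $\Sp_{2n}$ to $\GL_n$, and then step by step to $\GL_1$. Finally the $\GL_1$ integral is compared with a Rankin--Selberg integral, by means of Bruhat theory, Bernstein's continuation principle and special test vectors. We know of no other proof for general $m$. For related computations see \cite{Gi}, and for linear groups \cite{Ze,LP}.

We replace these four parts as follows.
\begin{enumerate}
\item The Jacquet integral of the unramified vector is an integral over one explicit compact group. This bounds its degree, so its zeros determine it.
\item The values on $\diag(a,I)$ are forced by a linear recursion and by symmetry in the parameters.
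\item A single exchange of roots reduces $Z(s)$ to $n$ integrals for $\GL_1$.
\item The $\GL_1$ integral follows from an identity between two vectors in a Kirillov module.
\end{enumerate}
No cocycle or Gauss sum is evaluated, and no result of \cite{K} is used in the proofs. The results that we quote are stated in \S~\ref{prelim}.

Several ideas are borrowed. The plan of reducing to $\GL_1$, and the realization of the $(rk,c)$ functional by an integral, come from \cite{CFGK2,K}. The zeros in (1) are found as in \cite[\S~2.3]{K}. The averaging in (1) is the one behind the Iwahori--Whittaker model \cite{BGMRR,GGK}. The exchange of roots is the deformation argument of Gomez, Gourevitch and Sahi \cite{GGS}, here with control of the integral structure; compare \cite{LM}. The use of a dual integral in (4) goes back to \cite{JPSS,So}. The global unfolding follows \cite{CFGK2,C2,C3}, and we claim no novelty for it.

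\subsection{Contents by section}
Section~\ref{prelim} fixes the notation and proves the exchange lemma. In \S~\ref{type} we find the unramified Whittaker and $(rk,c)$ functions. The global integral is defined and unfolded in \S~\ref{construction}. The local integral is computed in \S~\ref{computation}.

\section{Preliminaries}\label{prelim}
\subsection{The groups}\label{groups}
Unless it is declared to be a number field, $F$ is a $p$-adic field with ring of integers $\OO$, uniformizer $\varpi$ and residue cardinality $q$. As in \cite[\S~4]{K}, we assume that $|2m|=1$, $q>3$, $\mu_{2m}\subset F^*$, and that the additive character $\psi$ has conductor $\OO$. Haar measures give volume $1$ to $\OO$-points.

The group $\Sp_{2d}$ preserves $\left(\begin{smallmatrix}&J\\-J\end{smallmatrix}\right)$, where $J$ is the antidiagonal permutation matrix. It contains $\GL_d$ via $g\mapsto\diag(g,g^*)$, with $g^*=J\,{}^tg^{-1}J$. In either group $K$ denotes the $\OO$-points, $B=TN$ the upper triangular subgroup, and $\|g\|$ the largest absolute value of an entry of $g^{\pm1}$. A bar denotes an opposite subgroup. We write $\delta_Y(t)=|\det\mathrm{Ad}(t)|_{\Lie Y}|$.

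\subsection{Embedding $G\times G$ in $H$}\label{embedding}
Put $\ell=rk$ and $H=\Sp_{2\ell c}$, with Siegel parabolic subgroup $P=M_P\ltimes U_P$. Label the standard basis, in lexicographic order, as $b_{a,i}$ with $1\le a\le2\ell$ and $1\le i\le c$. We use two gradings:
\[
\deg b_{a,i}=\begin{cases}\ell-a&a\le\ell,\\ \ell+1-a&a>\ell,\end{cases}
\qquad\qquad \mathrm{wt}\,b_{a,i}=\tfrac{c+1}2-i.
\]
They give each root a \emph{degree} and a \emph{weight}. For a subgroup $Y$ stable under the weight cocharacter, $Y^+$, $Y^\circ$ and $Y^-$ denote its parts of positive, zero and negative weight. Thus $H^\circ=\GL_{2\ell}^n$ and $M_P^\circ=\GL_\ell^c$.

The middle $c$ basis vectors span a symplectic space $X_2$, and the other vectors of degree $0$ span $X_1$. For each $i$, the $b_{a,i}$ outside $X_2$ form a \emph{chain} with degrees $\ell-1,\ldots,1-\ell$. Let $U$ be generated by the roots of positive degree. Set $\psi_U(u)=\psi(\sum u_{b,b'})$, where the sum is over consecutive vectors $b,b'$ of a chain with $\deg b>0$. Equivalently,
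\[
\psi_U(u)=\psi(\tr(\xi_Uu)),
\]
where $\xi_U\in\Lie H$ kills $X_2$ and takes each vector of a chain to $\pm\frac12$ times the next.

The element $(g_1,g_2)$ of $G\times G$ acts by $g_2$ on $X_2$, by $g_1$ on $X_1$ and in each positive degree, and by $g_1^*$ in each negative degree. It normalizes $U$ and fixes $\psi_U$. Let $\iota=\left(\begin{smallmatrix}&I_n\\I_n\end{smallmatrix}\right)$ and ${}^\iota g=\iota g\iota^{-1}$.

Put $U_0=U\cap U_P$ and $V=U\cap M_P$. The group $V\subset\GL_{\ell c}$ is block unipotent with $c\times c$ blocks, and it has the character $\psi_V(v)=\psi(\sum_a\tr v_{a,a+1})$. An \emph{$(\ell,c)$ functional} is a $(V,\psi_V)$-equivariant functional.

Let $\delta=\delta_0\delta_1\in H^\circ$, where $\delta_0=\left(\begin{smallmatrix}&I\\-I\end{smallmatrix}\right)$, and $\delta_1$ takes $b_{\ell+1,i}$ to $b_{\ell+1,i}+b_{\ell,i}$ and fixes the other basis vectors. Then $P'=\delta^{-1}P\delta$ is the stabilizer of the Lagrangian $L_\delta$, the sum of the vectors of negative degree and the graph of $-\iota:X_2\to X_1$. With $V'=\delta^{-1}V\delta$, the definitions give
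\begin{equation}\label{geometry}
U\cap P'=V',\qquad U=V'\ltimes U_0,\qquad\psi_U(\delta^{-1}v\delta)=\psi_V^{-1}(v),
\end{equation}
and $(G\times G)\cap P'$ is the group $G^\triangle$ of elements $(g,{}^\iota g)$.

\subsection{Covering groups}
Let $\widetilde{\Sp}_{2d}$ be Matsumoto's $m$-fold covering. A tilde denotes a preimage in it, and $\widetilde{\GL}_d$ is the group $\GL_d^{(m,r)}$ of \cite{K}. We use the following standard facts \cite{Ma,Mo,Mc}.

The covering splits uniquely over unipotent subgroups and over $K$, compatibly, and we regard these groups as subgroups of it. Conjugation by a similitude, such as $\iota$, lifts uniquely. The preimage of the symplectic group of a nondegenerate subspace is Matsumoto's covering of that group, and we identify $\widetilde G$ with the preimage of $(1,G)$. The blocks of a Levi subgroup commute in the covering. So do two commuting subgroups one of which is perfect, since the commutator is bimultiplicative.

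The commutator of elements above $\diag(a_i),\diag(b_i)\in\GL_d$ is $\prod(a_i,b_i)_m^{-2}$. Since $-1$ is an $m$-th power, Steinberg's elements $h_\alpha(\varpi)$ define a homomorphism $\lambda\mapsto\varpi^\lambda$ from $\Z^d$ to $\widetilde T$. It is equivariant for conjugation by signed permutation matrices, including $\iota$.

\subsection{Unramified representations and $L$-factors}
For $y\in(\C^*)^d$ let $I(y)$ be the space of smooth genuine functions on $\widetilde{\GL}_d$ or $\widetilde{\Sp}_{2d}$ satisfying
\[
\phi(u\varpi^{r\lambda}tg)=\delta_B^{1/2}(\varpi^{r\lambda})y^\lambda\phi(g)\qquad(u\in N,\ \lambda\in\Z^d,\ t\in T(\OO)).
\]
It has a unique $K$-fixed vector $\phi_y$ with $\phi_y(1)=1$, and this vector is supported above $N\varpi^{r\Z^d}K$. We call $y$ the parameter of the unramified constituent of $I(y)$. Put
\[
\gamma(u)=\frac{1-q^{-1}u}{1-u},\qquad y_{e_i\pm e_j}=y_iy_j^{\pm1},\qquad y_{2e_i}=y_i^{m/r}.
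\]
The Gindikin--Karpelevich formula \cite{Mc,Ga3} says that the standard intertwining operator $I(y)\to I(wy)$ takes $\phi_y$ to $\prod\gamma(y_\alpha)\phi_{wy}$. The product is over the roots $\alpha>0$ with $w\alpha<0$, and the operator is defined whenever these $y_\alpha$ differ from $1$.

Let $\tau$ and $\pi$ be unramified representations of $\widetilde{\GL}_k$ and $\widetilde G$, with parameters $x$ and $z$. Each $L$-factor is a product $\prod(1-q^{-s}u)^{-1}$. Here $u$ runs over the $x_a$ for $L(s,\tau)$, over the $x_ax_b$ with $a<b$ for $\wedge^2$, and over those with $a\le b$ for $\vee^2$. For $L(s,\pi\times\tau)$ it runs over the $x_az_i^{\pm1}$, together with the $x_a$ if $m$ is odd. For $m\equiv2\pmod4$ the parameters of \cite{K} may differ from $x,z$ by a common sign, which does not affect \eqref{formula}.

\subsection{Exceptional representations}\label{exceptional}
For $u\in\C^*$ put $[u]_d=(q^{(d-1)/2}u,q^{(d-3)/2}u,\ldots,q^{(1-d)/2}u)$. We quote the following results of Kazhdan and Patterson \cite{KP}, proved for our coverings by Gao (\cite{Ga1} and \cite[Proposition~3.5]{Ga2}).

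The representation $I([u]_d)$ of $\widetilde{\GL}_d$ has a unique irreducible subrepresentation $\Theta_d(u)$, which is unramified. Its normalized Jacquet module of type $(d_1,d_2)$ is $\Theta_{d_1}(q^{d_2/2}u)\otimes\Theta_{d_2}(q^{-d_1/2}u)$. It has no Whittaker functional if $d>r$, and exactly one up to scaling if $d=r$.

For $x\in(\C^*)^k$ we write $[x]_d=([x_1]_d,\ldots,[x_k]_d)$ and
\[
\Theta_d(x)=\Theta_d(x_1)\times\cdots\times\Theta_d(x_k)\subset I([x]_d).
\]
By the Geometric Lemma \cite{BZ}, $\Theta_r(x)$ has a unique Whittaker functional up to scaling.

\subsection{Degenerate Whittaker functionals}\label{degenerate}
Give the standard basis for $\GL_d$ or $\Sp_{2d}$ arbitrary integral degrees and real weights, opposite on dual vectors in the symplectic case. Let $\xi$ be an element of the Lie algebra of degree $-1$ and weight $0$. For $\theta\ge0$ call $\deg+\theta\,\mathrm{wt}$ the \emph{level}. Let $R_\theta$ be generated by the roots of level greater than $1/2$. It has the character $\psi_\xi(u)=\psi(\tr(\xi u))$.

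The theorem of M{\oe}glin and Waldspurger \cite{MW}, extended to coverings by Patel \cite{Pa}, gives the following. To an irreducible genuine representation of $\widetilde{\GL}_d$ are attached certain nilpotent orbits $O$ and positive integers $c_O$. There is no $(R_0,\psi_\xi)$-functional unless $\xi$ lies in the closure of some $O$. If $\xi\in O$, these functionals form a space of dimension $c_O$, whatever the grading.

\begin{lemma}\label{exchange}
Assume that $\xi$ is integral and that, modulo $\varpi$, no nonzero matrix of positive degree commutes with $\xi$. Fix $\theta$ for which no root has level $1/2$. Let $Y$ be the product of the root subgroups of $R_0$ outside $R_\theta$, and let $\lambda$ be an $(R_\theta,\psi_\xi)$-functional on a smooth representation of the covering. Then
\[
\lambda^\flat(v)=\int_Y\lambda(yv)\,dy
\]
converges as a suitably ordered iterated integral, and is an $(R_0,\psi_\xi)$-functional. Moreover:
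\begin{enumerate}
\item Suppose $v$ is fixed by the $\OO$-points of each root subgroup that lies in exactly one of $R_0$ and $R_\theta$. Then $\lambda^\flat(tv)=\delta_Y(t)\lambda(tv)$ for every $t\in\widetilde T$ centralizing $\xi$.
\item If $v$ is $K$-fixed, the integral for $\lambda^\flat(hv)$ may be restricted to a compact set that depends only on $h$. On this set $\|y\|$ is bounded by a fixed power of $\|h\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ decrease to $0$. The group $R_\theta$ changes only at values $\theta_0>0$ where some root has level $1/2$, and such a root has nonzero weight. Let $X_0$ and $Y_0$ be the products of these root subgroups of positive and of negative weight. The group changes from $R_{\theta_0}X_0$ to $R_{\theta_0}Y_0$. Both $X_0$ and $Y_0$ normalize $(R_{\theta_0},\psi_\xi)$, and they are vector groups modulo $R_{\theta_0}$.

In linear coordinates, the value of $\psi_\xi$ on the commutator of $y\in Y_0$ and $x\in X_0$ is $\psi(\tr([\xi,y]x))$. The roots of $Y_0$ have positive degree, so by assumption $[\xi,y]$ has the same norm as $y$. It lies in the span of the roots opposite to those of $X_0$, and the trace pairing between this span and $X_0$ is perfect over $\OO$.

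If $\lambda$ is equivariant under $R_{\theta_0}X_0$ and $x$ fixes $v$, then
\[
\lambda(yv)=\psi(\tr([\xi,y]x))\lambda(yv).
\]
Suppose $v$ is fixed by all $x$ of norm at most $q^{-e}$. Then $\lambda(yv)=0$ unless $y$ has norm at most $q^e$. So $\int_{Y_0}\lambda(yv)\,dy$ converges and is equivariant under $R_{\theta_0}Y_0$. Repeating this step gives $\lambda^\flat$.

In the situation of (1) with $t=1$ we have $e=0$, and each integral equals $\lambda(v)$. For general $t$ apply this to $\lambda\circ t$. For (2), note that for the vector $hv$ we may take $q^e=\|h\|^2$.
\end{proof}

The assumption holds whenever the vectors of top degree generate $\OO^d$ under $\xi$, because a matrix of positive degree kills them. It also holds for $\pm\xi_U$. Indeed, a commuting matrix of positive degree kills the chains for the same reason. It maps $X_2$ to vectors of positive degree in $\ker\xi_U$, and these are zero.

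\section{Unramified functions of type $(rk,c)$}\label{type}
\subsection{The Jacquet integral}
On the subgroup $N$ of $\GL_d$ put $\psi(u)=\psi(\sum u_{i,i+1})$. The Jacquet integral on $I(y)$ is
\[
\Lambda(\phi)=\int_N\phi(Ju)\psi^{-1}(u)\,du.
\]
As in \cite{CS}, it is taken over a sufficiently large compact open subgroup, and it is then a Whittaker functional for every $y$. Put $\rho=(d-1,\ldots,1,0)$ and $N_1=\varpi^{-\rho}N(\OO)\varpi^\rho$.

\begin{lemma}\label{bound}
The function $\Lambda(g\phi_y)$ is a Laurent polynomial in $y$ and has moderate growth in $g$. Every monomial $y^\lambda$ of $\Lambda(\phi_y)$ satisfies $1-i\le r\lambda_i\le d-i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\mathcal I\subset K$ consist of the matrices that are upper unitriangular modulo $\varpi$, and put $\mathcal I'=\varpi^{-\rho}\mathcal I\varpi^\rho$. This is a pro-$p$ group, so the covering splits uniquely over it. We have $\mathcal I'=N_1(\mathcal I'\cap\overline B)$, and $\psi$ extends to a character of $\mathcal I'$ that is trivial on the second factor.

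If $\mu$ is not dominant, then $\Lambda(\varpi^\mu\phi_y)=0$. If it is dominant, the second factor fixes $\phi=\varpi^\mu\phi_y$. Hence the vector
\[
\phi'=\int_{N_1}\psi^{-1}(u)\,u\phi\,du
\]
transforms under $\mathcal I'$ by $\psi$. Now $\GL_d=\bigsqcup_wBw\mathcal I'$. If $w\ne J$, there is a simple root $\alpha$ with $w\alpha>0$, and $\psi$ is nontrivial on the corresponding root subgroup of $N_1$. So $\phi'$ vanishes on $\widetilde Bw\mathcal I'$. Since $BJ\mathcal I'=BJN_1$, we get $\phi'(Ju)=0$ for $u\in N\setminus N_1$. Therefore
\[
\Lambda(\varpi^\mu\phi_y)=\int_{N_1}\phi_y(Ju\varpi^\mu)\psi^{-1}(u)\,du,
\]
which proves the first assertion.

For $u\in N_1$ we have $Ju=\varpi^{-(0,1,\ldots,d-1)}\kappa\varpi^\rho$ with $\kappa\in K$. Both $\kappa\varpi^\rho$ and $\varpi^{d-1}(\kappa\varpi^\rho)^{-1}$ are integral matrices. Hence $\kappa\varpi^\rho\in N\varpi^\nu K$ with $0\le\nu_i\le d-1$. This gives the second assertion.
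\end{proof}

\subsection{The representation $\Theta_r(x)$}
For $x\in(\C^*)^k$ and $x'\in(\C^*)^{k'}$ define
\[
C(x)=\prod_{i<j}\prod_{l=1}^r\Big(1-q^{-l}\frac{x_i}{x_j}\Big),\qquad
C(x|x')=\prod_{i,j}\prod_{l=1}^r\Big(1-q^{-l}\frac{x_i}{x'_j}\Big),\qquad
W_x(g)=\frac{\Lambda(g\phi_{[x]_r})}{\Lambda(\phi_{[x]_r})}.
\]
The value $W_x(g)$ is homogeneous in $x$ of degree $\mathrm{val}(\det g)/r$, and it is zero if this number is not an integer. Put $\check g=\epsilon g^*\epsilon$, where $\epsilon=\diag(1,-1,1,\ldots)$. This involution lifts to the covering, since it is conjugation by a signed permutation matrix in the symplectic group.

Let $Q$ be the standard parabolic subgroup of type $(rk,rk')$. Let $f_{x,x'}$ be the right $K$-invariant function that is left invariant under the unipotent radical of $Q$ and equals $\delta_Q^{1/2}W_x\otimes W_{x'}$ on the Levi subgroup. For $X\in\Mat_{rk'\times rk}$ put $\bar n(X)=\left(\begin{smallmatrix}I&\\X&I\end{smallmatrix}\right)$.

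Integrals over $X$ will be read as formal series in a variable $\mathsf T$, after replacing $x'$ by $x'/\mathsf T$. Then $f_{x,x'}(\bar n(X))$ is a multiple of $\mathsf T^e$, where $q^{re}$ is the largest absolute value of a maximal minor of $(X\ I)$. So each coefficient is an integral over a compact set, and the constant term comes from the integral matrices $X$.

\begin{proposition}\label{whittaker}
We have $\Lambda(\phi_{[x]_r})=C(x)$. The value $W_x(g)$ is a symmetric Laurent polynomial in $x$, and $W_x(\check g)=W_{x^{-1}}(g)$. Furthermore
\begin{equation}\label{stages}
\int f_{x,x'}(\bar n(X)\diag(g,g'))\psi^{-1}(X_{rk',1})\,dX=C(x|x')\,W_{(x,x')}(\diag(g',g)).
\end{equation}
\end{proposition}
\begin{proof}
We first show that $\Lambda(g\phi_y)=0$ whenever $y$ has a subsequence of the form $[u]_{r+1}$. By Lemma~\ref{bound} we may assume that the other entries $y'$ are in general position. An intertwining operator $I([u]_{r+1},y')\to I(y)$ then takes the unramified vector to a nonzero multiple of $\phi_y$. The former vector lies in $\Theta_{r+1}(u)\times I(y')$, which has no Whittaker functional. This proves the claim.

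If $x_i=q^lx_j$ with $i<j$ and $1\le l\le r$, then the $l$-th entry of $[x_i]_r$ followed by $[x_j]_r$ is such a subsequence. Hence $C(x)$ divides $\Lambda(g\phi_{[x]_r})$ for every $g$.

By Lemma~\ref{bound}, each of the $r$ entries of $[x_j]_r$ occurs in $\Lambda(\phi_{[x]_r})$ with exponent between $1-j$ and $k-j$. So the exponents of $x_j$ lie between $r(1-j)$ and $r(k-j)$. Both bounds are attained in $C(x)$. Therefore $\Lambda(\phi_{[x]_r})=c_kC(x)$ for a constant $c_k$. If $k=1$, only $\lambda=0$ contributes, that is, only $u\in N(\OO)$. Thus $c_1=1$.

Now compute the Jacquet integral in two stages, first over the Levi subgroup of $Q$. This is valid for $y$ in the cone of convergence, and then for all $y$, since each coefficient in $\mathsf T$ is a Laurent polynomial in $y$. At the identity, the constant terms give $c_{k+k'}=c_kc_{k'}$. Hence all $c_k=1$, and the two-stage formula is \eqref{stages}.

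For $x$ in general position, the intertwining operators that permute the strings $[x_i]_r$ are nonzero on the unramified vector. The symmetry therefore follows from the uniqueness of the Whittaker functional on $\Theta_r(x)$. Finally, $g\mapsto\check g$ preserves $N$, $\psi$ and $K$, takes $J$ to $\pm J$, and replaces $(x_1,\ldots,x_k)$ by $(x_k^{-1},\ldots,x_1^{-1})$.
\end{proof}

Let $d=rk$, $\phi=\phi_{[x]_r}$ and $t=\varpi^{(r,0,\ldots,0)}$. Define operators on $\Theta_r(x)$ by
\begin{equation}\label{A}
\bt=q^{r(d-2)/2}\,t,\qquad A=\prod_{i=1}^k(1-q^{-1/2}x_i\bt^{-1}).
\end{equation}
By \S~\ref{exceptional} and the Geometric Lemma, the Jacquet module of $\Theta_r(x)$ of type $(1,d-1)$ is glued from $k$ pieces. On the $i$-th piece $t$ acts by $\delta_B^{1/2}(t)q^{(r-1)/2}x_i$, that is, $\bt$ acts by $q^{-1/2}x_i$. Thus \emph{$A$ kills this Jacquet module}.

Let $h_l$ be the complete symmetric polynomial of degree $l$, with $h_l=0$ for $l<0$.

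\begin{proposition}\label{shintani}
For all $l\in\Z$ we have $W_x(t^l)=|\varpi^{rl}|^{d/2-1}h_l(q^{-1/2}x)$.
\end{proposition}
\begin{proof}
Put $H_l(x)=|\varpi^{rl}|^{1-d/2}W_x(t^l)$, which vanishes for $l<0$, and write
\[
\prod_i(1-q^{-1/2}x_iz)\sum_lH_l(x)z^l=\sum_{l\ge0}p_l(x)z^l.
\]
Then $p_l=\Lambda(\bt^lA\phi)/C(x)$ is symmetric and homogeneous of degree $l$, and $p_0=1$. We must show that $p_l=0$ for $l>0$.

The Iwahori-fixed vectors of $I(y)$ inject into its Jacquet module along $N$. Indeed, by Jacquet's lemma they map onto the $T(\OO)$-invariants, and both spaces have dimension $d!$. For $l\ge k$ the vector $\bt^lA\phi$ is fixed by $\overline B\cap K$. Its average over $N(\OO)$ is thus Iwahori-fixed and has image zero, so it is zero. Hence $p_l=0$ for $l\ge k$.

For $0<l<k$ we use induction on $k$. Apply \eqref{stages} to $x_1$ and $x'=(x_2,\ldots,x_k)$, with $g=1$ and $g'=t^j$ for $j\ge0$, and move $g'$ to the left of $\bar n(X)$. Only nonnegative powers of $x_1$ occur, and the constant term comes from integral $X$. It equals $|\varpi^{rj}|^{r/2}W_{x'}(t^j)$. So $H_j(x)$ is regular at $x_1=0$, with value $H_j(x')$. By induction $p_l$ vanishes at $x_1=0$. By symmetry it is a polynomial divisible by $x_1\cdots x_k$. Its degree is less than $k$, so it is zero.
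\end{proof}

\subsection{The representation $\Theta_{rc}(x)$}
Let $\tau$ have parameter $x$. From now on we order it so that $|x_1|\le\cdots\le|x_k|$. In particular $C(x)\ne0$. The local Speh representation $\rho_c(\tau)$ of \cite{K} is the unramified constituent of $\Theta_{rc}(x)$.

For $\zeta\in(\C^*)^c$ let $W'_\zeta$ be the right $K$-invariant function on $\widetilde M_P=\widetilde{\GL}_{\ell c}$ that is left invariant under $M_P^+$ and equals
\[
\delta_{M_P^+}^{1/2}\;W_{\zeta_1x}\otimes\cdots\otimes W_{\zeta_cx}
\]
above $M_P^\circ=\GL_\ell^c$. Put $\eta_i=q^{r(c+1-2i)/2}$.

\begin{proposition}\label{speh}
In the notation of \S~\ref{degenerate}, $\Theta_{rc}(x)$ has no $(R_0,\psi_\xi)$-functional with $\xi^\ell\ne0$. It has a unique $(\ell,c)$ functional up to scaling. This functional is nonzero on the unramified vector, and the corresponding function $W$ with $W(1)=1$ is
\begin{equation}\label{W}
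W(g)=\int_{V^-}W'_\eta(vg)\,dv.
\end{equation}
It has moderate growth. If $\rho_c(\tau)$ has an $(\ell,c)$ model, then $W$ is its normalized unramified function.
\end{proposition}
\begin{proof}
Consider the character of $N$ that is generic on the blocks of a composition $\beta$ and trivial on the other simple roots. By the Geometric Lemma, the corresponding twisted Jacquet module of $\Theta_{rc}(x)$ is glued from tensor products of those of the $\Theta_{rc}(x_a)$, of types $\beta^a$ with $\sum_a\beta^a=\beta$. By \S~\ref{exceptional}, only the $\beta^a$ with all parts at most $r$ contribute. So the module is zero if a part of $\beta$ exceeds $\ell$, and it is one-dimensional for $\beta=(\ell^c)$.

Apply the theorem quoted in \S~\ref{degenerate} to each constituent. All the attached orbits have parts at most $\ell$, so they lie in the closure of $(\ell^c)$. This gives the first two assertions.

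The string $[x_a]_{rc}$ is the concatenation of the strings $[\eta_ix_a]_r$. Consider the intertwining operator
\[
I([x]_{rc})\to I([\eta_1x]_r,\ldots,[\eta_cx]_r).
\]
It involves only ratios $q^{-e}x_a/x_b$ with $e>0$ and $a<b$, and these have absolute value less than $1$. So it is defined and is nonzero on the unramified vector. Composing it with $c$ Jacquet integrals and a permutation of the basis, we obtain a $(V^\circ M_P^+,\psi_V)$-functional on $\Theta_{rc}(x)$ whose unramified function is $W'_\eta$.

Lemma~\ref{exchange}, with the gradings of \S~\ref{embedding} and $\theta\gg0$, turns this into an $(\ell,c)$ functional with unramified function \eqref{W}. Part (1) of that lemma gives $W(1)=1$. Part (2), together with Lemma~\ref{bound}, gives the moderate growth.

Finally, an $(\ell,c)$ functional on $\rho_c(\tau)$ pulls back to the subrepresentation generated by the unramified vector. It extends to $\Theta_{rc}(x)$ because the twisted Jacquet functor is exact.
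\end{proof}

\section{The construction}\label{construction}
\subsection{The global integral}
Let $F$ be a number field containing $\mu_{2m}$, and write $[Y]=Y(F)\backslash Y(\A)$. The covering $\widetilde H(\A)$ splits uniquely over $H(F)$.

Let $\tau$ be a genuine cuspidal representation of $\widetilde{\GL}_k(\A)$. The input of the construction is a genuine irreducible automorphic representation $\mathcal E$ of $\widetilde{\GL}_{\ell c}(\A)$, with a nonzero $(V,\psi_V)$ Fourier coefficient and with $\mathcal E_\nu=\rho_c(\tau_\nu)$ for almost all $\nu$. In \cite[\S~2.4]{K} it is obtained as a residue, under two conjectures which hold if $r=1$ or $k=1$. We take $\mathcal E$ as given.

As a representation of $G^\triangle$, the space $F^{2\ell c}$ is an orthogonal sum of $2\ell$ standard representations. So $G^\triangle$ lies diagonally in a subgroup $\Sp_c^{2\ell}$ of $H$, whose factors commute in the covering. The class of the covering of $G^\triangle$ is therefore $2\ell$ times that of $\widetilde G$. It is trivial because $m\mid2\ell$. Let $g\mapsto g^\triangle$ be the unique splitting over $G^\triangle(\A)$, and lift the embedding of $G\times G$ by
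\[
(g_1,g_2)=g_1^\triangle\cdot{}^\iota g_1^{-1}\cdot g_2\qquad(g_1,g_2\in\widetilde G(\A)).
\]
This is a homomorphism, since the two copies of $G$ commute in the covering. It inverts $\mu_m$ on the first factor and preserves it on the second. As $G(\A)$ is perfect, it is the only such lift, so it is the one used in \cite{K}. As $G(F)$ is perfect, it takes $G(F)\times G(F)$ into $H(F)$.

Let $f$ be a standard $\widetilde K$-finite section of $\Ind_{\widetilde P(\A)}^{\widetilde H(\A)}(\mathcal E\delta_P^s)$, and let $E(h;f,s)$ be its Eisenstein series. For genuine cusp forms $\varphi_1,\varphi_2$ on $\widetilde G(\A)$ put
\[
Z(s,\varphi_1,\varphi_2,f)=\int_{[G\times G]}\varphi_1(g_1)\overline{\varphi_2({}^\iota g_2)}\int_{[U]}E(u(g_1,g_2);f,s)\psi_U(u)\,du\,dg_1\,dg_2.
\]

\subsection{The Euler product}
Put $f_W(h)=\int_{[V]}f(vh)\psi_V^{-1}(v)\,dv$, and let $\{\cdot,\cdot\}$ be the Petersson product.

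\begin{theorem}\label{global}
The global integral is well defined, converges absolutely away from the poles of the series, and is meromorphic in $s$. For $\Real(s)\gg0$ it equals
\[
\int_{G(\A)}\int_{U_0(\A)}\{\varphi_1,g\varphi_2\}\,f_W(\delta u\,{}^\iota g)\psi_U(u)\,du\,dg.
\]
\end{theorem}
\begin{proof}
The integrand descends to $[G\times G]$ by the properties of the lift. Convergence and continuation hold because cusp forms decay rapidly and the series has moderate growth.

The series is a sum of terms $f_L$ over the rational Lagrangians $L$. By the Bruhat decomposition, each $U(F)$-orbit contains exactly one $L$ that is graded by degree. Let $U_L$ be its stabilizer. The orbit contributes
\[
\lambda_L(h)=\int_{U_L(\A)\backslash U(\A)}F_L(uh)\psi_U(u)\,du,\qquad F_L(h)=\int_{[U_L]}f_L(uh)\psi_U(u)\,du.
\]
Suppose $F_L\ne0$. Then $\psi_U$ is trivial on the elements of $U$ that fix $L$ pointwise. This means that $\xi_UL\subset L$. So $F_L$ is a Fourier coefficient of $\mathcal E$ along the roots of positive degree in $\GL(L)$, with character given by a multiple of $\xi_U|_L$. Proposition~\ref{speh}, applied at one place, gives $\xi_U^\ell L=0$.

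Hence $L$ lies in degrees $\le0$. It is therefore the sum of all negative degrees and a Lagrangian $L^0\subset X_1\oplus X_2$. Put $X=L^0\cap X_2$.

Suppose $X\ne0$. Expand $F_L$ in a Fourier series along the subgroup $\Hom(L^0/X,X)$ of $\GL(L)$. The terms are coefficients of the same kind, with $X$ placed in degree $1$ and a map $\beta:X\to L^0/X$ added to the nilpotent element. If $\beta\ne0$, the $\ell$-th power of the sum is nonzero on $X$, because $\xi_U^{\ell-1}$ is injective on $L^0/X\subset X_1$. So only $\beta=0$ contributes.

The unipotent radical $N_X$ of the stabilizer of $X$ in $(1,G)$ preserves $L$ and acts on it through $\Hom(L^0/X,X)$. Thus $F_L$ and $\lambda_L$ are left invariant under $N_X(\A)$. Since $N_X$ is normal in the stabilizer of $L$ in $G\times G$, and $\varphi_2$ is cuspidal, the $(G\times G)(F)$-orbit of $L$ contributes zero.

If $X=0$, then $L^0$ is a graph, and $L$ is in the orbit of $L_\delta$. By \eqref{geometry},
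\[
\lambda_{L_\delta}(h)=\int_{U_0(\A)}f_W(\delta uh)\psi_U(u)\,du.
\]
The group $G^\triangle\subset P'$ normalizes $(V',\psi_U)$. At an unramified place $\nu$ it therefore acts on the line of $(\ell,c)$ functionals of $\mathcal E_\nu$, and it acts trivially because it is perfect. So $f_W(\delta\,\cdot)$ and $\lambda_{L_\delta}$ are left invariant under $G^\triangle(F_\nu)$ and $G^\triangle(F)$. By strong approximation they are invariant under $G^\triangle(\A)$.

It remains to unfold this orbit and substitute $g_2={}^\iota(g_1g)$, so that $(g_1,g_2)=g_1^\triangle\,{}^\iota g$.
\end{proof}

For decomposable data, the uniqueness in Proposition~\ref{speh} splits off a local factor at almost every place. We return to local notation to define it. Let $\omega$ be the normalized unramified matrix coefficient of $\pi^\vee$. Let $f$ be the right $K$-invariant function on $\widetilde H$ that is left invariant under $U_P$ and equals $\delta_P^{s+1/2}W$ on $\widetilde M_P$. The factor is
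\begin{equation}\label{Z}
Z(s)=\int_G\omega(g)\Phi({}^\iota g)\,dg,\qquad\Phi(h)=\int_{U_0}f(\delta uh)\psi_U(u)\,du.
\end{equation}
By Proposition~\ref{speh} it is defined for every $\tau$, independently of any conjecture.

\begin{theorem}\label{main}
Let $F$ be as in \S~\ref{groups}. Let $\pi$ and $\tau$ be genuine irreducible unramified representations of $\widetilde G$ and $\widetilde{\GL}_k$. For $\Real(s)\gg0$ the integral \eqref{Z} converges absolutely and is given by \eqref{formula}.
\end{theorem}

\begin{remark}\label{correction}
For even $m$ the dual group is symplectic, so its Siegel Levi subgroup acts on the unipotent radical by $\vee^2$. At the end of \cite[\S~4.1]{K} this action is taken to be $\wedge^2$, which accounts for the discrepancy.

The case $m=2$, $n=k=1$ can be checked directly. There $\Phi(\varpi^l)=(q^{-s'-3/2}x)^l$ for $l\ge0$, and Macdonald's formula gives $Z(s)=(1-q^{-2s'-2}x^2)L(s'+1/2,\pi\times\tau)$. This agrees with \eqref{formula}.
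\end{remark}

\section{Computation with unramified data}\label{computation}
\subsection{The reduction from $\Sp_c$ to $\GL_1$}
For $h\in U_P\diag(a,a^*)K$ put $\Delta(h)=|\det a|^{-1}$. This is the largest absolute value of a maximal minor of the last $\ell c$ rows of $h$. We claim that
\begin{equation}\label{proper}
\|u\|,\ \|g\|\le\Delta(\delta ug)^2\qquad(u\in U_0,\ g\in(1,G)).
\end{equation}
Indeed, the upper right block of $u$ has the form $\left(\begin{smallmatrix}u_1&u_2\\0&u_1'\end{smallmatrix}\right)$, where $u_1'$ has the same entries as $u_1$. List the columns in the order: positive degrees, $X_1$, $X_2$, negative degrees. The last $\ell c$ rows of $-\delta ug$ are then
\[
\begin{pmatrix}I&u_3&*&u_2\\0&I&\iota g&u_1'\end{pmatrix},
\]
where the nonzero entries of $u_3$ are entries of $u_1$. So $1$ and the entries of $g$, $u_1'$ and $u_2-u_3u_1'$ are maximal minors up to sign. This proves \eqref{proper}. Since $W$ and $\omega$ have moderate growth, \eqref{Z} converges absolutely for $\Real(s)\gg0$.

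As in the proof of Theorem~\ref{global}, the uniqueness of the $(\ell,c)$ functional makes $\Phi$ left invariant under the perfect group $G^\triangle(\OO)$. It is also right $K$-invariant, and $(G(\OO),1)$ commutes with $\widetilde G$. So the restriction of $\Phi$ to $\widetilde G$ is bi-invariant under $G(\OO)$. In particular $\Phi({}^\iota g)=\Phi(g)$.

The function $\omega$ is the left $G(\OO)$-average of the unramified vector in an anti-genuine principal series. Its parameter is $z^{-1}$, which is Weyl conjugate to $z$. Let $N_2=(1,G)^+$, a maximal unipotent subgroup of $(1,G)$. For $\mu\in\Z^n$ let $a_\mu$ be the element $\varpi^\lambda$ of $\widetilde G$ that multiplies $b_{\ell+1,i}$ by $\varpi^{r\mu_i}$ for $i\le n$. The Iwasawa decomposition gives
\begin{equation}\label{iwasawa}
Z(s)=\sum_{\mu\in\Z^n}z^\mu\,\delta_{N_2}^{-1/2}(a_\mu)\int_{N_2}\Phi(ua_\mu)\,du.
\end{equation}

We now pass to formal series in independent variables $\zeta_1,\ldots,\zeta_c$. Define $f'$ like $f$, with $\delta_P^{1/2}W'_\zeta$ in place of $\delta_P^{s+1/2}W$. Let $Z_\zeta$ be the right side of \eqref{iwasawa} with $f$ replaced by $\int_{V^-}f'(v\,\cdot)\,dv$.

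Each value of $f'$ is a multiple of a monomial in $\zeta$. The total degree of this monomial determines $\Delta$, so by \eqref{proper} it bounds $\mu$ and the variables in $N_2$ and $U_0$. The monomial itself then bounds $v$, because the Iwasawa projection is proper on the opposite radical $M_P^-$. Thus every coefficient of $Z_\zeta$ is an integral over a compact set, and we may rearrange the integrations freely.

By Lemma~\ref{exchange}(2), each homogeneous part of $Z_\zeta$ is a Laurent polynomial. By \eqref{W}, the substitution $\zeta_i=\eta_iq^{-s'}$ turns $Z_\zeta$ into $Z(s)$.

For $x,x'\in(\C^*)^k$ define the $\GL_1$ integral by
\[
Z_1(x,x';z)=\sum_{l\in\Z}z^l\int_{\{X\in\Mat_\ell:\ X_{\ell,1}=1\}}f_{x,x'}\big(\bar n(X)\varpi^{(rl,0,\ldots,0)}\big)\psi(X_{\ell,2})\,dX.
\]
For $\ell=1$ the integral sign and the character are omitted. Further, let $y=([\zeta_1x]_r,\ldots,[\zeta_cx]_r)$, a sequence of $c$ blocks of length $\ell$. Put
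\[
\Gamma(\zeta)=\prod_\alpha\gamma(y_\alpha),
\]
where $\alpha$ runs over the roots $e_p+e_{p'}$, with $p\le p'$, for which the block numbers of $p$ and $p'$ add up to more than $c+1$.

\begin{lemma}\label{reduction}
We have $Z_\zeta=\Gamma(\zeta)\prod_{i=1}^nZ_1\big(\zeta_ix,(\zeta_{c+1-i}x)^{-1};z_i/\eta_i\big)$.
\end{lemma}
\begin{proof}
Put $\varphi(h)=f'(\delta h)$. This function is left invariant under $P'\cap H^+$, and it transforms under $V'^\circ$ by $\psi_U^{-1}$. Extend $\psi_U$ trivially to $N_2$. With $\Phi$ as in the definition of $Z_\zeta$, we get from \eqref{geometry}
\begin{align*}
\int_{N_2}\Phi(uh)\,du&=\int_{V'^+V'^\circ\backslash UN_2}\varphi(uh)\psi_U(u)\,du\\
&=\int_{U^-}\int_{U_0^\circ}\int_{U_0^+N_2}\varphi(u_+uu_-h)\psi_U(u)\,du_+\,du\,du_-.
\end{align*}
The second equality uses $UN_2=(U^+N_2)U^\circ U^-$, where $U^\circ$ normalizes $U^+N_2$.

Over $\OO$ we have
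\[
\Lie H=\Lie P'\oplus\Lie U_0\oplus\Lie(1,G).
\]
In nonzero degrees this follows from \eqref{geometry} and the description of $L_\delta$. In degree $0$ the dimensions match, and no nonzero element of $\Lie(1,G)$ preserves the graph of $-\iota$, even modulo $\varpi$. Filtering $H^+$ by weight, we see that the product map $(P'\cap H^+)\times U_0^+\times N_2\to H^+$ is a measure preserving bijection. So the inner integral equals $Mf'(\delta uu_-h)$, where
\[
Mf'(h)=\int_{(P\cap H^+)\backslash H^+}f'(uh)\,du.
\]
Put
\[
\Omega(h)=\int_{U_0^\circ}Mf'(\delta uh)\psi_U(u)\,du.
\]
Each coefficient of $\Omega$ is right $K$-invariant, is left $H^+$-invariant, and transforms under $U^\circ$ by $\psi_U^{-1}$. Apply Lemma~\ref{exchange}(1) with $\xi=-\xi_U$ and $\theta\gg0$, so that $Y=U^-$. It gives
\begin{equation}\label{collapse}
\int_{N_2}\Phi(ua_\mu)\,du=\delta_{U^-}(a_\mu)\Omega(a_\mu).
\end{equation}

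The operator $M$ is the standard intertwining integral over $(\overline U_P)^+$, and the roots of this group are the negatives of those in $\Gamma(\zeta)$. By the Gindikin--Karpelevich formula, above $H^\circ=\GL_{2\ell}^n$ we have
\[
Mf'=\Gamma(\zeta)\,\delta_{H^+}^{1/2}\bigotimes_{i=1}^nf_{\zeta_ix,(\zeta_{c+1-i}x)^{-1}}.
\]
Here the $i$-th factor is written in the basis $b_{1,i},\ldots,b_{2\ell,i}$, with the last $\ell$ vectors multiplied by alternating signs ending in $-1$. These vectors are dual to the $(c+1-i)$-th block of $M_P^\circ$, and we used $W_x(\check g)=W_{x^{-1}}(g)$.

In this basis, the $i$-th component of $\delta ua_\mu\delta_0^{-1}$ is $\bar n(X)\varpi^{(r\mu_i,0,\ldots,0)}$. The matrix $X$ is arbitrary subject to $X_{\ell,1}=1$, and $\psi_U$ becomes $\psi(X_{\ell,2})$. So $\Omega(a_\mu)$ is $\Gamma(\zeta)\delta_{H^+}^{1/2}(a_\mu)$ times a product of the integrals appearing in $Z_1$.

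It remains to collect the modulus characters. The roots outside $(1,G)$ on which $a_\mu$ is nontrivial join some $b_{\ell+1,i}$, with $i\le n$, to a vector of a chain. There are $c-i$ chains of lower weight and $i-1$ of higher weight. Each chain has $2\ell-1$ vectors, of which $\ell-1$ have positive degree and $\ell-1$ have negative degree. Hence, on $a_\mu$,
\[
\delta_{H^+}\delta_{N_2}^{-1}=\prod_i|\varpi^{r\mu_i}|^{(2\ell-1)(c+1-2i)},\qquad
\delta_{U^-}=\prod_i|\varpi^{r\mu_i}|^{-(\ell-1)(c+1-2i)}.
\]
Thus $\delta_{U^-}\delta_{H^+}^{1/2}\delta_{N_2}^{-1/2}=\prod_i\eta_i^{-\mu_i}$. Now insert \eqref{collapse} into \eqref{iwasawa}.
\end{proof}

\subsection{The $\GL_1\times\GL_k$ integral}
\begin{proposition}\label{rankone}
Assume $C(x)\ne0$, and replace $(x,x')$ by $(\mathsf Sx,x'/\mathsf T)$. As formal series in $\mathsf S$ and $\mathsf T$,
\[
Z_1(x,x';z)=\frac{C(x|x')}{\prod_{a=1}^k(1-q^{-1/2}x_az)(1-q^{-1/2}(x'_az)^{-1})}.
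\]
\end{proposition}
\begin{proof}
By homogeneity we may take $\mathsf S=1$.

If $\ell=1$, the Iwasawa decomposition in $\GL_2$ shows that the coefficient of $z^l$ is $(q^{-1/2}x)^l$ for $l\ge0$ and $(q^{1/2}x')^l$ for $l<0$. Summing the two geometric series gives the result. From now on assume $\ell\ge2$.

We work in $\Theta_r(x)$, with its unramified vector $\phi$, its Whittaker functional $\lambda=\Lambda/C(x)$, and the operators \eqref{A}. Define a $\Theta_r(x)$-valued function $\mathbf f$ like $f_{x,x'}$, with $g\phi$ in place of $W_x(g)$. Then $f_{x,x'}=\lambda\circ\mathbf f$. For a column $\mathbf b\in\OO^\ell$ put
\[
v(\mathbf b)=\int_{\Mat_\ell}\mathbf f(\bar n(X))\psi((X\mathbf b)_\ell)\,dX\in\Theta_r(x)[[\mathsf T]].
\]
A change of variables gives $\kappa v(\mathbf b)=v(\kappa\mathbf b)$ for $\kappa\in\GL_\ell(\OO)$. The Jacquet integral is invariant under scalars in $\OO^*$. Since these scalars commute with $\bar n(X)$ in $\widetilde{\GL}_{2\ell}$, it follows that they fix $v(\mathbf b)$. Let $\mathbf e_1,\ldots,\mathbf e_\ell$ be the standard basis and put $v=v(\mathbf e_2)$.

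\emph{Step 1: $Z_1$ is the Rankin--Selberg integral of $v$.} Put $a=\varpi^{rl}$. In the definition of $Z_1$, move the torus element to the left. The coefficient of $z^l$ becomes $|a|^{1-\ell}\Psi(a)$, where
\[
\Psi(u)=\int_{X_{\ell,1}=u}f_{x,x'}(\varpi^{(rl,0,\ldots,0)}\bar n(X))\psi(X_{\ell,2})\,dX.
\]
Right $K$-invariance shows that $\Psi$ is constant on cosets of $\OO$. Applied to the root $(1,2)$, it also gives $\Psi(u)=\psi((a-u)o)\Psi(u)$ for $o\in\OO$. So $\Psi$ is supported on $a+\OO$, and $\Psi(a)=\int_F\Psi(u)\,du=|a|^{\ell/2}\lambda(t^lv)$. Therefore
\begin{equation}\label{RS}
Z_1(x,x';z)=\sum_l\lambda(\bt^lv)z^l.
\end{equation}

\emph{Step 2: the dual integral.} We apply Lemma~\ref{exchange} to $\GL_\ell$ with $\theta=\ell-2$. For $j\ge2$ give $\mathbf e_j$ degree $-j$ and weight $0$. Give $\mathbf e_1$ degree $-2$ and weight $-1$. Let $\psi_\xi(u)=\psi(\sum_{j\ge2}u_{j,j+1})$. Then $R_0=\{u\in N:u_{1,2}=0\}$. The group $R_\theta$ has the roots $(j,1)$, $2\le j<\ell$, in place of the roots $(1,j+1)$.

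Let $w$ be the cyclic permutation $\mathbf e_j\mapsto\mathbf e_{j-1}$. Then $\lambda\circ w$ is an $(R_\theta,\psi_\xi)$-functional, and we put $\lambda'=(\lambda\circ w)^\flat$. The exchanged root subgroups fix $\mathbf e_2$, so Lemma~\ref{exchange}(1) applies to both $\phi$ and $v$. With $t'=\varpi^{(0,\ldots,0,r)}$ it gives
\[
\lambda'(\bt^l\phi)=|a|^{\ell/2-1}W_x(t'^l),\qquad
\lambda'(\bt^lv)=|a|^{\ell/2-1}\lambda(t'^lv(\mathbf e_1)).
\]
Since $v(\mathbf e_1)=v(-\mathbf e_1)$, identity \eqref{stages} with $g=t'^l$ and $g'=1$ reads
\[
\lambda(t'^lv(\mathbf e_1))=|a|^{\ell/2}C(x|x')W_{(x,x')}(\varpi^{(0,\ldots,0,rl)}).
\]
Now use Proposition~\ref{shintani}, for $d=\ell$ and $d=2\ell$, together with $W_x(\check g)=W_{x^{-1}}(g)$. We obtain
\begin{equation}\label{dual}
\lambda'(\bt^l\phi)=h_{-l}(q^{-1/2}x^{-1}),\qquad
\lambda'(\bt^lv)=C(x|x')\,h_{-l}(q^{-1/2}x^{-1},q^{-1/2}x'^{-1}).
\end{equation}

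\emph{Step 3: comparison.} We argue separately for each power of $\mathsf T$. Since $A$ kills the Jacquet module of type $(1,\ell-1)$, the series
\[
D(z)=\sum_l\lambda(\bt^lAv)z^l
\]
is a Laurent polynomial. The same series for $\phi$ equals $1$, by Proposition~\ref{shintani}. So the vector
\[
v'=Av-D(\bt^{-1})A\phi
\]
satisfies $\lambda(t^lv')=0$ for all $l$.

This vector is fixed by $\diag(\OO^*,I_{\ell-1})$ and by the scalars $o\in\OO^*$. If $h$ lies above $\diag(b,I_{\ell-1})$, its commutator with $o$ is $(b,o)_m^{\pm2}$. Hence $\lambda(hv')=0$ unless $r\mid\mathrm{val}(b)$, and therefore $\lambda(hv')=0$ for all such $h$.

The Kirillov module $\mathcal K$ of $(R_0,\psi_\xi)$-coinvariants of $\Theta_r(x)$ is a smooth representation of the root subgroup $(1,2)$. By the uniqueness of $\lambda$, we have just shown that $v'$ vanishes in the coinvariants of $\mathcal K$ for every nontrivial character of this subgroup. It also vanishes for the trivial character, because it lies in the image of $A$. So $v'=0$ in $\mathcal K$, and $\lambda'(\bt^lv')=0$ for all $l$.

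By \eqref{dual}, in $\C((z^{-1}))[[\mathsf T]]$ we get
\[
D(z)=\frac{\sum_l\lambda'(\bt^lv)z^l}{\sum_l\lambda'(\bt^l\phi)z^l}=\frac{C(x|x')}{\prod_a(1-q^{-1/2}(x'_az)^{-1})}.
\]
On the other hand, $D(z)=\prod_a(1-q^{-1/2}x_az)\,Z_1(x,x';z)$ by \eqref{RS}.
\end{proof}

\subsection{End of the computation}
\begin{proof}[Proof of Theorem~\ref{main}]
Absorb $q^{-s'}$ into $x$ and take $\zeta=\eta$. Since $\eta_{c+1-i}=\eta_i^{-1}$, Lemma~\ref{reduction} and Proposition~\ref{rankone} give
\[
Z(s)=\frac{\Gamma(\eta)\,C(x|x^{-1})^n}{\prod_{a,i}(1-q^{-1/2}x_az_i)(1-q^{-1/2}x_az_i^{-1})}.
\]
It remains to simplify the numerator. The entries of $y$ are $q^{(rc+1)/2-p}x_a$ for $1\le p\le rc$, and such an entry lies in block $\lceil p/r\rceil$. For $p=r(i-1)+l$ with $1\le l\le r$, the following product telescopes:
\[
\prod_{r(c+1-i)<p'\le rc}\gamma(q^{rc+1-p-p'}u)=\frac{1-q^{-p}u}{1-q^{-l}u}.
\]
Multiplying over $p$, we get
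\begin{equation}\label{telescope}
\prod_{l=1}^r(1-q^{-l}u)^c\prod_{\lceil p/r\rceil+\lceil p'/r\rceil>c+1}\gamma(q^{rc+1-p-p'}u)=\prod_{p=1}^{2rn}(1-q^{-p}u).
\end{equation}
For $a<b$ and $u=x_ax_b$, the left side is exactly the contribution of the pair $\{a,b\}$ to the numerator.

For $u=x_a^2$, the terms $p=p'$ of \eqref{telescope} have product
\[
\Gamma_0(u)=\prod_{j=1}^{rn}\frac{1-q^{-2j}u}{1-q^{1-2j}u}.
\]
The remaining terms on the left are the square of the contribution of the short roots and of $C(x|x^{-1})^n$. This contribution has constant term $1$, so it equals $\prod_{j=1}^{rn}(1-q^{1-2j}x_a^2)$.

Finally, the long roots contribute $\prod_{j=1}^{rn}\gamma\big((q^{1/2-j}x_a)^{m/r}\big)$. For even $m$ this is $\Gamma_0(x_a^2)$, and for odd $m$ it is $(1-q^{-rn-1/2}x_a)/(1-q^{-1/2}x_a)$. Altogether the numerator equals
\[
\prod_{a<b}\prod_{p=1}^{2rn}(1-q^{-p}x_ax_b)\times
\begin{cases}
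\displaystyle\prod_a\frac{1-q^{-rn-1/2}x_a}{1-q^{-1/2}x_a}\prod_{j=1}^{rn}(1-q^{1-2j}x_a^2)&m\text{ odd},\\[8pt]
\displaystyle\prod_a\prod_{j=1}^{rn}(1-q^{-2j}x_a^2)&m\text{ even}.
\end{cases}
\]
This is \eqref{formula}.
\end{proof}

\end{document}
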